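\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\ichi}{\mathbf{1}}
\newcommand{\ul}{\mathrm{ul}}

\begin{document}

\title[Bilinear multipliers and the Poisson kernel]
{On bilinear Fourier multipliers with oscillating factors:
a short proof by the Poisson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Kato, Miyachi, Shida and Tomita
that the multiplier $e^{i(|\xi|+|\eta|+|\xi+\eta|)}\sigma(\xi,\eta)$,
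with $\sigma\in S^{-(n+1)/2}_{1,0}(\R^{2n})$, defines a bounded operator
$L^\infty\times L^\infty\to bmo$, $h^1\times L^\infty\to L^1$, and
$L^\infty\times h^1\to L^1$.
The explicit formula for the Poisson kernel at complex time
takes the place of the analysis of oscillatory integrals.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In what follows $n$ stands for the dimension of the underlying space.
The remaining conventions are collected in Notation \ref{notation}.

The background of our subject is a theorem on the linear operators
$\theta(D)f=(\theta\widehat f\,)^\vee$.
A bounded function $\theta$ is called a \emph{Fourier multiplier}
for $X\to Y$ when $\|\theta(D)f\|_Y\lesssim\|f\|_X$
for the Schwartz functions $f$ in $X$.

\begin{defn}
A smooth function $\sigma$ on $\R^d$ belongs to $S^m_{1,0}(\R^d)$ if
$(1+|\zeta|)^{|\alpha|-m}\partial^\alpha\sigma(\zeta)$ is bounded
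for each multi-index $\alpha$.
\end{defn}

By a \emph{phase} we mean a real function on $\R^n$ that is smooth
off the origin and positively homogeneous of degree one.

\begin{thmA}[Seeger--Sogge--Stein \cite{SSS}]
If $\phi$ is a phase, $1\le p\le\infty$, and
$\sigma\in S^{-(n-1)|1/p-1/2|}_{1,0}(\R^n)$, then $e^{i\phi}\sigma$
is a Fourier multiplier for $h^p\to L^p$, with $bmo$ as the target
if $p=\infty$.
\end{thmA}

For the phase $|\xi|$ this goes back to Peral \cite{Peral}
and Miyachi \cite{M}.

We turn to bilinear operators.
To a bounded measurable function $\tau$ on $\R^{2n}$ we associate
\[
T_\tau(f,g)(x)=\frac1{(2\pi)^{2n}}\iint e^{ix\cdot(\xi+\eta)}
\tau(\xi,\eta)\widehat f(\xi)\widehat g(\eta)\,d\xi\, d\eta ,
\]
which makes sense whenever $f,g,\widehat f,\widehat g$ are integrable.
We call $\tau$ a \emph{bilinear Fourier multiplier} for $X\times Y\to Z$
when $\|T_\tau(f,g)\|_Z\lesssim\|f\|_X\|g\|_Y$
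for $f\in\calS\cap X$ and $g\in\calS\cap Y$.

Analogues of Theorem A with the factor $e^{i(\phi_1(\xi)+\phi_2(\eta))}$
were obtained by Grafakos--Peloso \cite{GP} and by
Rodr\'iguez-L\'opez--Rule--Staubach \cite{RRS1}, and were sharpened by
Kato--Miyachi--Tomita \cite{KMT}.
For three phases, \cite[Theorem 1.4]{RRS2} contains the following result.

\begin{thmB}[Rodr\'iguez-L\'opez--Rule--Staubach]
Suppose that $n\ge2$, that $\phi_1,\phi_2,\phi_3$ are phases, and that
$p,q,r\in[1,\infty]$ satisfy $1/p+1/q=1/r$.
If $\sigma\in S^m_{1,0}(\R^{2n})$ with
\[
m=-(n-1)\big(|1/p-1/2|+|1/q-1/2|+|1/r-1/2|\big),
\]
then $e^{i(\phi_1(\xi)+\phi_2(\eta)+\phi_3(\xi+\eta))}\sigma(\xi,\eta)$
is a bilinear Fourier multiplier for $h^p\times h^q\to L^r$,
with $bmo$ as the target if $r=\infty$.
\end{thmB}

At $(p,q)=(\infty,\infty)$, $(1,\infty)$, $(\infty,1)$ this requires
$m=-3(n-1)/2$.
Kato--Miyachi--Shida--Tomita \cite{KMST} showed that $m=-(n+1)/2$
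suffices when all three phases are $|\cdot|$, which is an improvement
for $n\ge3$.
Our purpose is to give a simpler proof of their theorem.

\begin{thm}[Kato--Miyachi--Shida--Tomita]\label{thm_main}
Suppose $n\ge2$ and $\sigma\in S^{-(n+1)/2}_{1,0}(\R^{2n})$.
Then $e^{i(|\xi|+|\eta|+|\xi+\eta|)}\sigma(\xi,\eta)$ is a bilinear
Fourier multiplier for each of
\[
L^\infty\times L^\infty\to bmo,\qquad
h^1\times L^\infty\to L^1,\qquad
L^\infty\times h^1\to L^1 .
\]
\end{thm}

The proof in \cite{KMST}, the only earlier one known to us,
splits $\sigma$ into three paraproducts and expands them in Fourier series.
It estimates the kernels $(e^{i|\xi|}\theta(2^{-j}\xi))^\vee$ by the
angular decomposition of \cite{SSS}, with a separate argument for
low frequencies.
It then passes to $h^1$-atoms and treats eight spatial configurations.

We avoid these steps by damping $e^{i|\xi|}$ with $e^{-t|\xi|}$,
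$t=2^{-j}$, instead of cutting it off.
The kernel is then the Poisson kernel at time $t-i$,
and its size can be read off from its formula.
The damping is undone at no cost by means of the identity
$e^{|\xi|}=2\cosh|\xi|-e^{-|\xi|}$.
After this, the $bmo$ norm is estimated from its definition.
Apart from elementary Fourier analysis, we quote only the formula for
the Poisson kernel and the duality of $h^1$ and $bmo$.
Theorems A and B are not used.

\begin{rem}
(1) We keep from \cite[Section 4]{KMST} the underlying strategy:
two of the three oscillating factors are handled by a local $L^2$ estimate,
and the third by the size of its kernel.
Parts (2) and (3) of Lemma \ref{lem_map} below, including the use of
polar coordinates, are dual counterparts of the estimate for atoms in
\cite[Subsection 4.5]{KMST}.

(2) It is classical that the wave kernel is obtained by analytic
continuation of the Poisson kernel; see \cite[Chapter 3, Section 5]{T}.
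For a use of this idea in dispersive estimates, see Anker--Zhang \cite{AZ}.
Factoring a semigroup out of a dyadic piece of a multiplier is a familiar
device in the theory of spectral multipliers; see, for instance, \cite{DOS}.
Our contribution is to apply these ideas to Theorem \ref{thm_main}.
\end{rem}

Section \ref{prelim} reduces the theorem to a single estimate and
decomposes the multiplier.
Section \ref{kernel} deals with the Poisson kernel, and
Section \ref{proof} completes the proof.
Section \ref{remark} notes that the proof works under weaker assumptions.

\begin{notation}\label{notation}
From now on
\[
m=-\frac{n+1}2,\qquad \Phi(\xi,\eta)=|\xi|+|\eta|+|\xi+\eta|,\qquad
w(x)=(1+|x|)^{-n-1}.
\]
On $\R^d$ we use $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$,
and $g^\vee$ is the inverse transform of $g$.
The Schwartz class is $\calS$, and $B(x,r)$ is the open ball with
center $x$ and radius $r$.
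In the proofs, constants implicit in $\lesssim$ and $\approx$ depend
only on $n$, $\sigma$, and fixed cutoff functions.

We write $h^p$ for the local Hardy space, with $h^p=L^p$ for $p>1$.
The space $bmo$ is normed, equivalently to the usual definition, by
\[
\|b\|_{bmo}
=\sup_{B=B(x,r),\ r<1}\ \inf_{c\in\mathbb C}\frac1{|B|}\int_B|b-c|
\;+\sup_{B=B(x,1)}\frac1{|B|}\int_B|b| .
\]
Goldberg's duality theorem \cite{Go} gives
\begin{equation}\label{eq_duality}
\bigg|\int b(x)f(x)\,dx\bigg|\lesssim\|b\|_{bmo}\|f\|_{h^1},
\qquad b\in L^\infty,\ f\in\calS .
\end{equation}
For $p=1,2$, the uniformly local norm is
$\|F\|_{L^p_\ul}=\sup_{x}\|F\|_{L^p(B(x,1))}$.
Thus $\|F\|_{L^1_\ul}\lesssim\|F\|_{L^2_\ul}\lesssim\|F\|_{L^\infty}$.
\end{notation}

\section{Preliminaries}\label{prelim}

\subsection{Reduction by duality}\label{dual}

It is enough to prove that every $\sigma\in S^m_{1,0}(\R^{2n})$ satisfies
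\begin{equation}\label{eq_goal}
\|T_{e^{i\Phi}\sigma}(f,g)\|_{bmo}\lesssim\|f\|_{L^2_\ul}\|g\|_{L^2_\ul},
\qquad f,g\in\calS .
\end{equation}
Indeed, \eqref{eq_goal} contains the first claim of Theorem \ref{thm_main}.
The linear substitution $(\xi,\eta)\mapsto(-\xi-\eta,\eta)$ preserves
$\Phi$ and the class $S^m_{1,0}(\R^{2n})$.
Put $\sigma^*(\xi,\eta)=\sigma(-\xi-\eta,\eta)$.
For $f,g,h\in\calS$, this substitution, \eqref{eq_duality}, and
\eqref{eq_goal} for $\sigma^*$ give
\[
\bigg|\int T_{e^{i\Phi}\sigma}(f,g)\,h\bigg|
=\bigg|\int T_{e^{i\Phi}\sigma^*}(h,g)\,f\bigg|
\lesssim\|h\|_{L^\infty}\|g\|_{L^\infty}\|f\|_{h^1}.
\]
The supremum over $h\in\calS$ with $\|h\|_{L^\infty}\le1$ yields the
second claim.
The third follows on interchanging $\xi$ and $\eta$.

\subsection{Dyadic decomposition of the multiplier}\label{dyadic}

Fix $\varphi\in C_0^\infty(\R^{2n})$ equal to $1$ for $|\zeta|\le1$ and
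to $0$ for $|\zeta|\ge2$. Set
\[
\sigma_0=\varphi\sigma,\qquad
\sigma_j(\zeta)=\big(\varphi(2^{-j}\zeta)-\varphi(2^{1-j}\zeta)\big)
\sigma(\zeta)\quad(j\ge1).
\]
Then $\sigma=\sum_{j\ge0}\sigma_j$, and
\begin{equation}\label{eq_supp}
|\xi|,\ |\eta|,\ |\xi+\eta|\le4\cdot2^j
\quad\text{on the support of }\sigma_j .
\end{equation}
The functions $2^{-jm}\sigma_j(2^j\,\cdot)$ are supported in
$\{|\zeta|\le2\}$, and their derivatives up to order $n+1$ are bounded
uniformly in $j$.
By Plancherel's theorem and the Cauchy--Schwarz inequality, their inverse
Fourier transforms are bounded in $L^1(\R^{2n})$.
Rescaling, we get
\begin{equation}\label{eq_sigmaj}
\|\sigma_j^\vee\|_{L^1}\lesssim2^{jm}.
\end{equation}

\subsection{Convolutions and uniformly local norms}

The norms of $L^p_\ul$ are translation invariant, so
\begin{equation}\label{eq_conv}
\|k*F\|_{L^p_\ul}\le\|k\|_{L^1}\|F\|_{L^p_\ul}.
\end{equation}
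Likewise, the formula
$T_{\sigma_j}(u,v)(x)=\iint\sigma_j^\vee(y,z)u(x-y)v(x-z)\,dy\,dz$,
the Cauchy--Schwarz inequality, and \eqref{eq_sigmaj} give
\begin{equation}\label{eq_prod}
\|T_{\sigma_j}(u,v)\|_{L^1_\ul}\lesssim2^{jm}\|u\|_{L^2_\ul}\|v\|_{L^2_\ul}.
\end{equation}
Finally, $w(x)\approx w(x')$ for $|x-x'|\le1$.
Hence $w\lesssim w*\ichi_{B(0,1)}$, and since $w\in L^1$,
\begin{equation}\label{eq_w}
\big\|w*|F|\big\|_{L^\infty}
\lesssim\big\|\ichi_{B(0,1)}*|F|\big\|_{L^\infty}=\|F\|_{L^1_\ul}.
\end{equation}

\section{Estimates for the Poisson kernel}\label{kernel}

For $z>0$ we have the classical formula \cite[Chapter I, Theorem 1.14]{SW}
\begin{equation}\label{eq_Poisson}
\big(e^{-z|\xi|}\big)^\vee(x)=\frac{c_n\,z}{(z^2+|x|^2)^{(n+1)/2}},
\qquad c_n=\frac{\Gamma((n+1)/2)}{\pi^{(n+1)/2}}.
\end{equation}
If $\operatorname{Re}z>0$, then $z^2+|x|^2\notin(-\infty,0]$.
With the principal branch of the power, both sides are therefore
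holomorphic in this half-plane, and \eqref{eq_Poisson} holds there.
We take $z=t-i$ and write
\[
K_t=\big(e^{i|\xi|}e^{-t|\xi|}\big)^\vee,\qquad
\delta(x)=\min\big\{1,\big||x|-1\big|\big\}.
\]

\begin{lem}\label{lem_kernel}
For $0<t\le1$ and $x\in\R^n$,
\[
|K_t(x)|\lesssim\max\{t,\delta(x)\}^{m}\,w(x),\qquad
|\nabla K_t(x)|\lesssim t^{m-1}w(x).
\]
\end{lem}

\begin{proof}
By \eqref{eq_Poisson}, $K_t=c_n(t-i)q^{m}$, where
\[
q(x)=(t-i)^2+|x|^2=\big(t+i(|x|-1)\big)\big(t-i(|x|+1)\big).
\]
Therefore
\[
|q(x)|\ge\max\big\{t,\big||x|-1\big|\big\}(1+|x|)
\ge\tfrac13\max\{t,\delta(x)\}(1+|x|)^2 ,
\]
where the last step is checked separately for $|x|\le2$ and $|x|\ge2$.
This is the first estimate.
The second follows from it, because $\nabla K_t=2m\,(x/q)K_t$ and
$|x|/|q|\le1/t$.
\end{proof}

\begin{lem}\label{lem_map}
Let $0<t\le1$, let $B=B(x_0,r)$ with $0<r\le1$, and let $F\in L^\infty$.
Then
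\begin{enumerate}
\item $\|K_t*F\|_{L^2_\ul}\lesssim\|F\|_{L^2_\ul}$;
\smallskip
\item $\|\nabla(K_t*F)\|_{L^\infty}\lesssim t^{m-1}\|F\|_{L^1_\ul}$;
\smallskip
\item $\displaystyle\frac1{|B|}\int_B|K_t*F|
\lesssim t^{m}(t/r)^{1/2}\|F\|_{L^1_\ul}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $a\in\R^n$ and put $F^0=F\ichi_{B(a,3)}$.
Since $|\widehat{K_t}|\le1$, Plancherel's theorem gives
$\|K_t*F^0\|_{L^2}\le\|F^0\|_{L^2}\lesssim\|F\|_{L^2_\ul}$.
If $x\in B(a,1)$ and $y\notin B(a,3)$, then $\delta(x-y)=1$.
So on $B(a,1)$, Lemma \ref{lem_kernel} and \eqref{eq_w} give
$|K_t*(F-F^0)|\lesssim w*|F|\lesssim\|F\|_{L^2_\ul}$.

(2) This is immediate from Lemma \ref{lem_kernel} and \eqref{eq_w}.

(3) Let $B'$ be any ball of radius $r$.
The sphere $\{|x|=\rho\}$ meets $B'$ in a set of area $\lesssim r^{n-1}$,
and it meets $B'$ only for $\rho$ in an interval $I$ of length at most $2r$.
In polar coordinates we thus find
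\begin{equation}\label{eq_polar}
\frac1{|B'|}\int_{B'}\delta(x)^{-1/2}\,dx
\lesssim\frac1r\int_I\big(1+|\rho-1|^{-1/2}\big)\,d\rho\lesssim r^{-1/2}.
\end{equation}
Since $-m\ge1/2$, Lemma \ref{lem_kernel} implies
$|K_t|\lesssim t^m(t/\delta)^{1/2}w$.
Also $w(x-y)\approx w(x_0-y)$ for $x\in B$.
Applying \eqref{eq_polar} to $B'=B-y$, we obtain
\[
\frac1{|B|}\int_B|K_t(x-y)|\,dx\lesssim t^m(t/r)^{1/2}w(x_0-y).
\]
Now integrate against $|F(y)|\,dy$ and use \eqref{eq_w}.
\end{proof}

The last lemma removes the damping.

\begin{lem}\label{lem_factor}
There are functions $\mu_t\in L^1(\R^n)$, $0<t\le1$, with
$\|\mu_t\|_{L^1}$ independent of $t$, such that
$e^{i|\xi|}=\widehat{K_t}(\xi)\,\widehat{\mu_t}(\xi)$ for $|\xi|\le4/t$.
\end{lem}

\begin{proof}
Choose $\chi\in C_0^\infty(\R^n)$ equal to $1$ for $|\xi|\le4$, and put
\[
\mu=\big(2\chi(\xi)\cosh|\xi|-e^{-|\xi|}\big)^\vee .
\]
The function $\cosh|\xi|=\sum_k|\xi|^{2k}/(2k)!$ is smooth, so $\mu$ is
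the difference of a Schwartz function and the Poisson kernel at time $1$.
Hence $\mu\in L^1$, and $\widehat\mu(\xi)=e^{|\xi|}$ for $|\xi|\le4$.
Take $\mu_t(x)=t^{-n}\mu(x/t)$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{proof}

By Subsection \ref{dual}, it remains to prove \eqref{eq_goal}.
Let $f,g\in\calS$ with $\|f\|_{L^2_\ul}=\|g\|_{L^2_\ul}=1$, and write
\[
b=T_{e^{i\Phi}\sigma}(f,g),\qquad b_j=T_{e^{i\Phi}\sigma_j}(f,g).
\]
By dominated convergence, $b=\sum_{j\ge0}b_j$ pointwise.

\subsection{Estimates for a single piece}

Fix $j\ge0$ and put $t=2^{-j}$.
By \eqref{eq_supp}, Lemma \ref{lem_factor} applies to each of
$e^{i|\xi|}$, $e^{i|\eta|}$, $e^{i|\xi+\eta|}$ on the support of $\sigma_j$.
Convolving the output of a bilinear multiplier operator with $k\in L^1$
multiplies its symbol by $\widehat k(\xi+\eta)$.
Consequently
\[
b_j=K_t*F_j,\qquad
F_j=\mu_t*T_{\sigma_j}(\mu_t*K_t*f,\ \mu_t*K_t*g).
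\]
The function $F_j$ is bounded, and \eqref{eq_conv}, \eqref{eq_prod},
and Lemma \ref{lem_map} (1) show that
\[
\|F_j\|_{L^1_\ul}\lesssim2^{jm}=t^{-m}.
\]
Parts (2) and (3) of Lemma \ref{lem_map} now give, for every ball $B$
of radius $r\le1$,
\begin{equation}\label{eq_bj}
\|\nabla b_j\|_{L^\infty}\lesssim2^j,\qquad
\frac1{|B|}\int_B|b_j|\lesssim(2^jr)^{-1/2}.
\end{equation}

\subsection{Proof of \eqref{eq_goal}}

Let $B=B(x_0,r)$ with $r\le1$, and put $c=\sum_{2^jr<1}b_j(x_0)$.
By \eqref{eq_bj},
\begin{align*}
\frac1{|B|}\int_B|b-c|
&\le\sum_{2^jr<1}r\|\nabla b_j\|_{L^\infty}
+\sum_{2^jr\ge1}\frac1{|B|}\int_B|b_j|\\
&\lesssim\sum_{2^jr<1}2^jr+\sum_{2^jr\ge1}(2^jr)^{-1/2}\lesssim1 .
\end{align*}
When $r=1$, the sum defining $c$ is empty and $c=0$.
Thus both terms of $\|b\|_{bmo}$ are $\lesssim1$.
This proves \eqref{eq_goal}, and with it Theorem \ref{thm_main}. \qed

\section{A remark on the assumptions in Theorem \ref{thm_main}}
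\label{remark}

The proof gives somewhat more than was stated.
First, by the John--Nirenberg inequality
$\|f\|_{L^2_\ul}\lesssim\|f\|_{bmo}$.
So \eqref{eq_goal} shows that $e^{i\Phi}\sigma$ is a bilinear Fourier
multiplier for $bmo\times bmo\to bmo$ as well.
Second, the smoothness of $\sigma$ and $\sigma^*$ was used only for
\eqref{eq_sigmaj}, so the estimates defining $S^m_{1,0}(\R^{2n})$ are
needed only for $|\alpha|\le n+1$.
Third, the argument is also valid for $n=1$, if area on a sphere is
understood as counting measure.

On the other hand, \eqref{eq_Poisson} is particular to the phase $|\xi|$,
and we make no claim about general phases or about the sharpness of the
order $-(n+1)/2$.
For these questions see \cite[Sections 1 and 5]{KMST}.

\end{document}
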